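\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A short route to multivariate stochastic delay equations\\ and the CAR representation of CARMA processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basse-O'Connor, Nielsen, Pedersen and Rohde proved an existence and uniqueness theorem for multivariate stochastic delay differential equations, and deduced that invertible CARMA processes have an autoregressive representation. We give short, self-contained proofs of both results and of the accompanying prediction formula. Existence and uniqueness each come from one identity between finite measures, and the properties of the solution kernel come from a single derivative of its Fourier transform. The delay measure needs only a first moment, where a second was assumed before, and uniqueness holds among all processes whose absolute mean grows at most linearly.

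\medskip
\noindent{\footnotesize\textit{AMS 2010 subject classifications:} 60G10; 60G25; 60H10; 34K50}

\medskip
\noindent{\footnotesize\textit{Keywords:} stochastic delay differential equations; MCARMA processes; stationary increments; convolution of measures; prediction}
\end{abstract}

\section{Introduction and main ideas}

An invertible ARMA series can be written as an autoregression on its whole past, which displays the noise in terms of the observations. In continuous time, the part of the autoregression is played by the multivariate stochastic delay differential equation (MSDDE)
\begin{align}\label{msdde}
X_t-X_s=\int_s^t\int_{[0,\infty)}\eta(dv)\,X_{u-v}\,du+Z_t-Z_s,\qquad s<t.
\end{align}
Here $\eta$ is an $n\times n$ matrix of finite signed measures and $Z$ is an integrable process with stationary increments. Basse-O'Connor, Nielsen, Pedersen and Rohde \cite[Theorem~3.1]{BNPR} showed that \eqref{msdde} has exactly one stationary integrable solution if $\eta$ has a second moment and
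\begin{align}\label{defh}
h(z)=-zI_n-\int_{[0,\infty)}e^{zu}\,\eta(du),\qquad \Real(z)\le0,
\end{align}
is invertible on the imaginary axis. They went on to obtain a prediction formula \cite[Theorem~3.2]{BNPR} and a CAR($\infty$) representation of invertible multivariate CARMA (MCARMA) processes \cite[Theorem~4.8]{BNPR}. Our purpose is to prove these three theorems more simply.

The main idea is to do all computations on measures and none on processes. For $a>0$ put
\begin{align}\label{basic}
b_a=\one_{[0,a)},\qquad \Delta_a=\delta_0-\delta_a,\qquad H_a=\Delta_a-b_a*\eta .
\end{align}
Then \eqref{msdde} says that $H_a*X=\Delta_a*Z$ for all $a>0$. Let $g$ have Fourier transform $h(iy)^{-1}$ and set $\gamma=\delta_0+g*\eta$. Multiplying Fourier transforms shows that
\begin{align}\label{two}
H_a*\gamma=\Delta_a\qquad\text{and}\qquad g*H_a=b_a .
\end{align}
By the first identity, $\gamma*Z$ is a solution. By the second, the difference of two solutions integrates to zero over every interval. To apply these measures to processes we need $g$ to have a first moment. This follows from
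\begin{align}\label{key}
u\,g(u)=g*\nu*g(u),\qquad \nu(du)=\delta_0(du)+u\,\eta(du),
\end{align}
which is the rule for differentiating $h^{-1}$, read in the time domain.

The only earlier proof in this generality that we know of is the one in \cite{BNPR}. The present argument shortens it in four places.
\begin{enumerate}[(i)]
\item In \cite{BNPR}, existence is an entrywise computation with fourfold integrals. Uniqueness requires a variation of constants formula, obtained from Laplace transforms of the sample paths, and a limit in the initial time. Both are replaced by \eqref{two}. Variation of constants then becomes a consequence of uniqueness.
\item Hardy spaces and cofactor estimates are not needed for the kernel. One derivative gives its integrability, its moment and its support.
\item Stationarity follows from the law of large numbers, with no truncation, Riemann sums or $L^1$-continuity of the noise.
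\item The CAR representation is checked directly from partial fractions. It does not pass through a system of larger dimension, and it does not depend on the theorem for \eqref{msdde}.
\end{enumerate}

The formulas for the solution, the predictor and the CAR equation are those of \cite{BNPR}. So is the step from $h^{-1}$ and its derivative to $g\in L^1$, a classical argument of Carlson and Beurling. The scalar theorem appears in \cite{BNPR2}, and L\'evy noise with bounded delay was treated in \cite{GK}. Nielsen \cite{N} also views the solution as a measure applied to $Z$ and allows a unit root, assuming exponential moments of $\eta$ and square integrable noise. Fractional Brownian noise with finitely many delays is studied in \cite{GR}. For L\'evy-driven MCARMA processes see \cite{MS}, and for recovery of their noise by state space methods see \cite{BS}.

Our tools are also known. Solving a convolution equation by a resolvent in a weighted algebra of measures is the standard method for deterministic Volterra equations \cite{GLS,JSW}. The resolvent there comes from theorems of Wiener--L\'evy type, which we do not need. Passing decay to an inverse through the quotient rule is a familiar Banach algebra device, see \cite{GrK}. Evaluating the integral of a process by random sampling is used in the theory of stable processes \cite[Chapter~11]{ST}; see also \cite{KS}. The linear growth of $\EE|Z_t|$ is in \cite[Corollary~A.3]{QOU}. We prove what we use of all this, and rely only on textbook theorems.

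Section~\ref{sec:not} fixes notation. The results on MSDDEs are stated in Section~\ref{sec:sdde} and the CAR representation in Section~\ref{sec:car}. All proofs are in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:not}

For a vector or matrix, $|\cdot|$ is the sum of the absolute values of the entries. A \emph{measure} $\mu$ is a matrix of finite signed Borel measures on $\RR$, and $|\mu|$ is the sum of their variations. An integrable function $k$ is identified with $k(u)\,du$, and a scalar measure with its product with the identity matrix. We write
\[
\LL[\mu](z)=\int_\RR e^{zu}\,\mu(du)\qquad\text{and}\qquad\FF[\mu](y)=\LL[\mu](iy),
\]
and use $\FF$ also for the Fourier transform on $L^2$. Convolution follows the order of matrix multiplication, so $\FF[\mu*\mu']=\FF[\mu]\FF[\mu']$. The measures in \eqref{basic} satisfy
\begin{align}\label{FT}
\FF[\Delta_a](y)=-iy\,\FF[b_a](y)\qquad\text{and}\qquad \FF[H_a](y)=\FF[b_a](y)\,h(iy).
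\end{align}

Processes are indexed by $\RR$, vector-valued and jointly measurable. Equalities between them hold almost surely at each fixed time, and all $\sigma$-algebras on the probability space are augmented by the null sets. Define
\[
\MM=\Bigl\{\mu:\int_\RR(1+|u|)\,|\mu|(du)<\infty\Bigr\},\qquad
\XX=\Bigl\{Y:\|Y\|:=\sup_{t\in\RR}\frac{\EE|Y_t|}{1+|t|}<\infty\Bigr\}.
\]
Every stationary integrable process is in $\XX$. Since $1+|t\pm u|\le(1+|t|)(1+|u|)$, the class $\MM$ is closed under convolution, and
\[
\EE\int_\RR|Y_{t-u}|\,|\mu|(du)\le(1+|t|)\,\|Y\|\int_\RR(1+|u|)\,|\mu|(du),\qquad \mu\in\MM,\ Y\in\XX.
\]
So for each $t$ the integral $\mu*Y(t)=\int_\RR\mu(du)\,Y_{t-u}$ converges absolutely almost surely; we set it to zero where it does not. The same bound shows that $\mu*Y\in\XX$ and that the operation respects modifications. By Fubini's theorem,
\begin{align}\label{assoc}
\mu*(\mu'*Y)=(\mu*\mu')*Y,\qquad \mu,\mu'\in\MM,\ Y\in\XX.
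\end{align}

A \emph{noise} is an $n$-dimensional integrable process $Z$ with stationary increments, meaning that the finite-dimensional distributions of $Z_{\cdot+a}-Z_a$ do not depend on $a\in\RR$. A process $X$ is \emph{causal} if each $X_t$ is measurable with respect to $\sigma(Z_t-Z_s:s<t)$.

\section{Stochastic delay differential equations}\label{sec:sdde}

Let $\eta\in\MM$ be an $n\times n$ measure concentrated on $[0,\infty)$, and let $h$ be given by \eqref{defh}. The following theorem contains \cite[Theorem~3.1]{BNPR}.

\begin{theorem}\label{main}
Assume that $\det h(iy)\ne0$ for all $y\in\RR$. Then there is a function $g:\RR\to\RR^{n\times n}$ in $L^2\cap\MM$ with $\FF[g](y)=h(iy)^{-1}$, and the following hold.
\begin{enumerate}[(i)]
\item For every $n$-dimensional $Z\in\XX$, equation \eqref{msdde} has exactly one solution in $\XX$. With $\gamma=\delta_0+g*\eta$, it is
\begin{align}\label{solution}
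X_t=\gamma*Z(t)=Z_t+\int_\RR g*\eta(t-u)\,Z_u\,du .
\end{align}
\item If $Z$ is a noise, then $Z\in\XX$ and $X$ is stationary. Thus $X$ is the only stationary integrable solution.
\item If $Z$ is a noise and $\det h(z)\ne0$ whenever $\Real(z)\le0$, then $X$ is causal.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses are strictly weaker than those of \cite{BNPR}. For example, the scalar measure $\eta(du)=-\delta_0(du)+\one_{[0,\infty)}(u)(1+u)^{-3}\,du$ has a first moment but no second, and $|h(z)|\ge|1-z|-\frac12\ge\frac12$ for $\Real(z)\le0$.
\end{remark}

We will see that $g(t)=\gamma((-\infty,t])$ almost everywhere. This version of $g$ is used in the next result, which contains \cite[Theorem~3.2]{BNPR}.

\begin{theorem}\label{prediction}
Assume that $\det h(z)\ne0$ whenever $\Real(z)\le0$. Let $Z$ be a noise and let $X$ be given by \eqref{solution}. Fix $s\in\RR$, and take a measurable version of $\hat Z_u=\EE[Z_u-Z_s\mid Z_s-Z_r,\ r<s]$, $u>s$. Then, for $t>s$,
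\begin{align*}
\EE[X_t\mid X_u,\ u\le s]={}&g(t-s)X_s+\int_s^tg(t-u)\,\eta*(\one_{(-\infty,s]}X)(u)\,du\\
&+\int_{[0,t-s)}\gamma(dv)\,\hat Z_{t-v}.
\end{align*}
\end{theorem}

\section{Moving averages and MCARMA processes}\label{sec:car}

\subsection{Regular integrators}

MCARMA processes are defined as moving averages, so they require an integral with respect to the noise. As in \cite[Proposition~4.1]{BNPR}, a noise $Z$ is a \emph{regular integrator} if, for each coordinate $l$, there is a linear map $k\mapsto\int k\,dZ^l$ from $L^1\cap L^2$ to $L^1(\mathbb P)$ which sends $\one_{(s,t]}$ to $Z^l_t-Z^l_s$ and satisfies
\begin{align}\label{regular}
\int_\RR\Bigl(\int_\RR\bigl(\one_{\{u\le t-r\}}-\one_{\{u\le t\}}\bigr)\,\rho(dr)\Bigr)dZ^l_u=\int_\RR(Z^l_{t-r}-Z^l_t)\,\rho(dr)
\end{align}
for all $t\in\RR$ and all non-negative scalar $\rho\in\MM$. Matrix-valued functions are integrated according to the rule for matrix products. For such a noise, Lemma~\ref{MA} below shows that \eqref{solution} equals $\int_\RR g(t-u)\,dZ_u$.

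\subsection{The CAR representation}

Let $P$ and $Q$ be polynomials of degrees $p>q\ge0$ with coefficients in $\RR^{n\times n}$ and leading coefficient $I_n$, and put $m=p-q$. Long division gives a unique polynomial $R(z)=\sum_{j=0}^mC_jz^j$, with $C_m=I_n$, such that $QR-P$ has degree less than $q$. (If $q=0$, then $R=P$.) For a function $f\in\MM$ vanishing on $(-\infty,0)$, consider the equation
\begin{align}\label{car}
dX^{(m-1)}_t=-\sum_{j=0}^{m-1}C_jX^{(j)}_t\,dt+\Bigl(\int_0^\infty f(u)X_{t-u}\,du\Bigr)dt+dZ_t .
\end{align}
Both the equation and the derivatives are understood in integrated form. That is, $X\in\XX$ is a solution if there are processes $X^{(0)}=X,X^{(1)},\dots,X^{(m-1)}$ with almost surely locally integrable paths such that, for all $a>0$,
\begin{align}
\Delta_a*X^{(j)}&=b_a*X^{(j+1)},\qquad 0\le j\le m-2,\label{car1}\\
\Delta_a*X^{(m-1)}+b_a*\Bigl(\sum_{j=0}^{m-1}C_jX^{(j)}-f*X\Bigr)&=\Delta_a*Z .\label{car2}
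\end{align}
This is the system used in \cite[Section~4.2]{BNPR}. We impose no stationarity or moment condition on the derivatives, which can only strengthen the uniqueness statement. The following theorem contains \cite[Theorem~4.8]{BNPR}.

\begin{theorem}\label{carma}
Assume that $\det P(iy)\ne0$ for all $y\in\RR$ and that $\det Q(z)\ne0$ whenever $\Real(z)\ge0$. Then there are bounded, exponentially decaying functions $\tilde g,f:\RR\to\RR^{n\times n}$, with $f=0$ on $(-\infty,0)$, such that
\[
\FF[\tilde g](y)=P(-iy)^{-1}Q(-iy),\qquad \FF[f](y)=R(-iy)-Q(-iy)^{-1}P(-iy).
\]
For every regular integrator $Z$, the MCARMA process $X_t=\int_\RR\tilde g(t-u)\,dZ_u$ is the only solution of \eqref{car} in $\XX$. Moreover, $(X,X^{(1)},\dots,X^{(m-1)})$ is stationary and integrable.
\end{theorem}

\section{Proofs and auxiliary results}\label{sec:proofs}

Theorem~\ref{main} needs one result on the kernel and one on the noise. We begin with the kernel.

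\begin{proposition}\label{kernel}
If $\det h(iy)\ne0$ for all $y\in\RR$, then $h(iy)^{-1}=\FF[g](y)$ for a real $g\in L^2\cap\MM$. If $\det h(z)\neq0$ whenever $\Real(z)\le0$, then $g=0$ almost everywhere on $(-\infty,0)$.
\end{proposition}

\begin{proof}
The measure $\nu$ in \eqref{key} is finite and concentrated on $[0,\infty)$. Wherever $h(z)$ is invertible, put
\[
\Phi(z)=h(z)^{-1}\LL[\nu](z)\,h(z)^{-1}.
\]
Both $\LL[\eta]$ and $\LL[\nu]$ are bounded and continuous on $\{\Real(z)\le0\}$. Hence $h(z)^{-1}=O(|z|^{-1})$ and $\Phi(z)=O(|z|^{-2})$ as $z\to\infty$ in this half-plane.

Since $\frac{d}{dy}h(iy)=-i\FF[\nu](y)$, we have $\frac{d}{dy}h(iy)^{-1}=i\Phi(iy)$. So $h(iy)^{-1}$ and its derivative are continuous and square integrable. By Plancherel's theorem, $h(iy)^{-1}=\FF[g](y)$ for a function $g$ with
\[
(1+|u|)g(u)\in L^2\qquad\text{and}\qquad\FF[ug(u)](y)=\Phi(iy).
\]
It is real because $h(-iy)=\overline{h(iy)}$, and integrable by the Cauchy--Schwarz inequality. Therefore $g*\nu*g$ is integrable. Its Fourier transform is also $\Phi(iy)$, so \eqref{key} holds almost everywhere and $g\in\MM$.

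Under the second assumption, $\Phi$ is continuous on the closed left half-plane and analytic inside it. For $u<0$ we have $|e^{-uz}|\le1$ there, so the integral of $e^{-uz}\Phi(z)$ over the left semicircle of radius $r$ is $O(1/r)$. Fourier inversion and Cauchy's theorem now give
\[
u\,g(u)=\frac1{2\pi}\int_\RR e^{-iuy}\Phi(iy)\,dy=0\qquad\text{for almost all }u<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{noise}
Let $\mu\in\MM$ and $Y\in\XX$, and let $Z$ be a noise.
\begin{enumerate}[(i)]
\item The finite-dimensional distributions of $\mu*Y$ are determined by $\mu$ and those of $Y$. If $\mu$ is concentrated on $[0,\infty)$, then $\mu*Y(t)$ is $\sigma(Y_u:u\le t)$-measurable.
\item We have $Z\in\XX$. If $\mu(\RR)=0$, then $\mu*Z$ is stationary, and it is causal when $\mu$ is concentrated on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\mu\ne0$ and write $\mu(du)=\theta(u)\rho(du)$, where $\rho=|\mu|/|\mu|(\RR)$. Fix $t$. For almost every sample path of $Y$, the strong law of large numbers gives
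\[
\mu*Y(t)=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\theta(u_k)Y_{t-u_k}
\]
for $\rho^{\otimes\mathbb N}$-almost every sequence $(u_k)$. By Fubini's theorem, for almost every fixed sequence this formula holds almost surely. One deterministic sequence can therefore serve for finitely many times and for two given processes, which proves the first claim. For the second, choose the sequence in $[0,\infty)$.

(ii) The function $\varphi(t)=\EE|Z_t-Z_0|$ is finite, measurable, even and subadditive. Some set $A=\{\varphi\le N\}$ has positive Lebesgue measure, so $A-A$ contains a neighborhood of $0$ by Steinhaus' theorem. As $\varphi\le2N$ on $A-A$, subadditivity gives $\varphi(t)\le C(1+|t|)$. Thus $Z\in\XX$.

If $\mu(\RR)=0$, then $\mu*Z(t+a)=\mu*(Z_{\cdot+a}-Z_a)(t)$ for all $t,a\in\RR$. Stationarity follows from the first claim in (i), and causality from the second with $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
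Take $g$ from Proposition~\ref{kernel}. Then $g,\gamma,H_a\in\MM$, and
\begin{align}\label{Fgamma}
\FF[\gamma](y)=h(iy)^{-1}\bigl(h(iy)+\FF[\eta](y)\bigr)=-iy\,h(iy)^{-1}.
\end{align}
Together with \eqref{FT}, this proves the identities \eqref{two}. For $Z\in\XX$, the first of them and \eqref{assoc} give $H_a*(\gamma*Z)=\Delta_a*Z$ for all $a>0$. So $\gamma*Z$ solves \eqref{msdde}.

If $Y$ is the difference of two solutions in $\XX$, then $H_a*Y=0$ for all $a>0$. Hence
\[
b_a*Y=g*H_a*Y=0\qquad\text{and}\qquad\Delta_a*Y=H_a*Y+\eta*b_a*Y=0 .
\]
The second equality says that $Y$ is a modification of the constant process $Y_0$. The first then gives $aY_0=0$. This proves (i).

By \eqref{Fgamma} at $y=0$ we have $\gamma(\RR)=0$. Under the assumption of (iii), $g$ and hence $\gamma$ are concentrated on $[0,\infty)$. So (ii) and (iii) follow from Lemma~\ref{noise}(ii).
\end{proof}

The other two theorems use the following link between a kernel and its derivative. By \eqref{Fgamma}, it applies to the pair $(g,\gamma)$.

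\begin{lemma}\label{MA}
Let $k\in L^1\cap L^2$ and $\mu\in\MM$ satisfy $\FF[\mu](y)=-iy\FF[k](y)$. Then $k(t)=\mu((-\infty,t])$ almost everywhere, and $\int_\RR k(t-u)\,dZ_u=\mu*Z(t)$ for every regular integrator $Z$.
\end{lemma}

\begin{proof}
By \eqref{FT} we have $b_a*\mu=\Delta_a*k$, that is, $\mu((t-a,t])=k(t)-k(t-a)$ for almost all $t$. Since $k\in L^1$, the series $\sum_{a\in\mathbb N}|k(t-a)|$ converges for almost all $t$. Letting $a\to\infty$ through the integers gives the first claim.

By linearity, \eqref{regular} also holds for signed $\rho$. Take $\rho=\mu_{jl}$, which has total mass zero. The result is $\int k_{jl}(t-u)\,dZ^l_u=\int Z^l_{t-r}\,\mu_{jl}(dr)$, and it remains to sum over $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prediction}]
Put $V=\eta*(\one_{(-\infty,s]}X)$ and
\[
W_t=\one_{(s,\infty)}(t)\Bigl(X_s+\int_s^tV_u\,du+Z_t-Z_s\Bigr).
\]
Since $\EE|V_u|$ is bounded, $W\in\XX$. By \eqref{msdde}, the process $Y=\one_{(s,\infty)}X$ satisfies $Y_t=\int_{-\infty}^t\eta*Y(u)\,du+W_t$ for all $t$. So it solves \eqref{msdde} with $W$ in place of $Z$, and Theorem~\ref{main}(i) gives $Y=\gamma*W$. The measure $\gamma$ is concentrated on $[0,\infty)$ and has no atom in $(0,\infty)$. Hence, by Fubini's theorem, for $t>s$,
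\begin{align}\label{voc}
X_t=g(t-s)X_s+\int_s^tg(t-u)V_u\,du+\int_{[0,t-s)}\gamma(dv)\,(Z_{t-v}-Z_s).
\end{align}

Let $\mathcal G=\sigma(X_u:u\le s)$. Causality gives $\mathcal G\subseteq\sigma(Z_s-Z_r:r<s)$. The reverse inclusion follows from $Z_s-Z_{s-a}=H_a*X(s)$ and Lemma~\ref{noise}(i). The middle term of \eqref{voc} equals $(\one_{[0,t-s)}g)*\eta*(\one_{(-\infty,s]}X)(t)$, so it is $\mathcal G$-measurable by the same lemma. Now condition \eqref{voc} on $\mathcal G$, using Fubini's theorem in the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{carma}]
Write $w=-iy$. For $l\ge0$, the function $(w-\lambda)^{-l-1}$ is the Fourier transform of $u^le^{\lambda u}/l!$ multiplied by $\one_{[0,\infty)}(u)$ if $\Real(\lambda)<0$, and by $-\one_{(-\infty,0)}(u)$ if $\Real(\lambda)>0$. Let $T$ be a matrix of real rational functions which is bounded at infinity and has no poles on the imaginary axis. By partial fractions, $T(w)$ is the transform of $T(\infty)\delta_0+k$, where $k$ is real, bounded and exponentially decaying. If all poles have negative real part, then $k=0$ on $(-\infty,0)$.

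At infinity we have $P^{-1}Q=O(|w|^{-m})$ and $R-Q^{-1}P=Q^{-1}(QR-P)=O(|w|^{-1})$. We thus obtain $\tilde g$ and $f$, as well as measures $\gamma_0,\dots,\gamma_{m-1}\in\MM$ with
\[
\FF[\gamma_j](y)=w^{j+1}P(w)^{-1}Q(w).
\]
By Lemma~\ref{MA}, $X=\gamma_0*Z$. Put $X^{(j)}=\gamma_j*Z$. All the $\gamma_j$ have total mass zero, so $(X^{(0)},\dots,X^{(m-1)})$ is stationary and integrable by Lemma~\ref{noise}(ii), applied to the block column of these measures. Furthermore,
\[
\Delta_a*\gamma_j=b_a*\gamma_{j+1}\quad(j\le m-2),\qquad
\Delta_a*\gamma_{m-1}+b_a*\Bigl(\sum_{j=0}^{m-1}C_j\gamma_j-f*\gamma_0\Bigr)=\Delta_a .
\]
The first identity is immediate from \eqref{FT}. In the second, the left side has transform $w\FF[b_a]\,(R-\FF[f])P^{-1}Q=w\FF[b_a]I_n$, as required. Applying both identities to $Z$ gives \eqref{car1} and \eqref{car2}.

Now let $Y$ be the difference of two solutions in $\XX$. On processes with locally integrable paths, the convolutions with $b_a$ and $\Delta_a$ are defined pathwise; they commute, associate and respect modifications, by Fubini's theorem. Thus \eqref{car1} gives $b_a^{*j}*Y^{(j)}=\Delta_a^{*j}*Y$ for $j\le m-1$. Convolving the homogeneous form of \eqref{car2} with $b_a^{*(m-1)}$ therefore yields $K_a*Y=0$, where
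\[
K_a=\sum_{j=0}^mC_j\,\Delta_a^{*j}*b_a^{*(m-j)}-b_a^{*m}*f\in\MM,\qquad
\FF[K_a]=\FF[b_a]^m\,Q(w)^{-1}P(w).
\]
Hence $b_a^{*m}*Y=\tilde g*K_a*Y=0$. The increments of $Y$ are integrals of a locally integrable process, by \eqref{car1} if $m\ge2$ and by \eqref{car2} if $m=1$. So we may take $Y$ to have continuous paths. Since $a^{-m}b_a^{*m}$ is a probability measure on $[0,ma]$, letting $a\to0$ along a sequence gives $Y=0$. By \eqref{car1} and \eqref{car2}, each $Y^{(j)}$ also has a continuous modification, and \eqref{car1} shows successively that these vanish too.
\end{proof}

\end{document}
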